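# On Ramanujan-type formulas with powers of central binomial coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillera's series for $1/\pi^2$ and Gourevich's series for $1/\pi^3$ have the shape $\sum_k P(k)\binom{2k}k^d/m^k$ with $d=5$ and $d=7$. Such series and their $p$-adic analogues are expected to come from a Tate class in the corresponding hypergeometric motive. We prove that, for odd $d\ge5$ and rational $m\ne0,4^d$, such a class can exist only if
$$d=5,\ m\in\{-1,-2^8,-2^{12},-2^{20}\}\qquad\text{or}\qquad d=7,\ m\in\{2^8,2^{20}\}.$$
These are the known series and their divergent companions. In particular, there is no Tate class for any $d\ge9$. The proof uses stationary phase at the prime $2$, and it connects the exceptional values with nested radicals of Ramanujan's kind.

## 1. Introduction

Ramanujan's formula $\sum_{k\ge0}(42k+5)\binom{2k}k^3/2^{12k}=16/\pi$ has three known relatives with higher powers of the central binomial coefficient:
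$$\sum_{k=0}^\infty\frac{20k^2+8k+1}{(-2^{12})^k}\binom{2k}k^5=\frac8{\pi^2},\qquad \sum_{k=0}^\infty\frac{820k^2+180k+13}{(-2^{20})^k}\binom{2k}k^5=\frac{128}{\pi^2},\tag{1.1}$$
$$\sum_{k=0}^\infty\frac{168k^3+76k^2+14k+1}{2^{20k}}\binom{2k}k^7=\frac{32}{\pi^3}.\tag{1.2}$$
The first two are due to Guillera. The third was found by Gourevich (see [G]) and proved by Au [Au].

Van Hamme [vH], Zudilin [Z] and Sun [Su1, Su2] observed that series for powers of $\pi$ have $p$-adic analogues. These make sense for divergent series too. For example, Guillera and Zudilin [GZ] proved that
$$\sum_{k=0}^{(p-1)/2}\frac{10k^2+6k+1}{(-2^8)^k}\binom{2k}k^5\equiv p^2\pmod{p^5}\qquad(p>3\text{ prime}).$$

For the exponent $3$ such formulas are explained by complex multiplication (see [CDLNS]). The rational bases are then $m=1,-8,16,-64,256,-512,4096$, and the first of these is the subject of [Su1, Conjecture 5.3]. For larger exponents the known lists rest on computer searches [AG, CG]. We ask whether these lists are complete, and whether they continue with $1/\pi^4$. We answer this question in its geometric form.

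Let $d=2c+1\ge3$, and put $z=4^d/m\ne0,1$. Consider the smooth affine variety of dimension $2c$
$$Y_z:\qquad x_1\cdots x_d=z,\qquad y^2=(1-x_1)\cdots(1-x_d),\qquad y\neq0.$$
A superscript $-$ denotes the part of cohomology on which $y\mapsto-y$ acts by $-1$. Put
$$V_\ell(z)=H_c^{2c}(Y_{z,\overline{\mathbb Q}},\mathbb Q_\ell)^-,\qquad \omega=\frac1y\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_{2c}}{x_{2c}},\qquad \theta=z\frac{d}{dz}.$$
A *Tate class* is a nonzero vector of $V_\ell(z)(c)$ fixed by an open subgroup of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. We call $(d,z)$ a *Ramanujan pair* if a Tate class exists for every prime $\ell$.

Here is the reason for the name. Suppose that an algebraic cycle of codimension $c$ has a nonzero class in $H^{2c}(Y_z)^-$. By Lemma 2.1 its de Rham class is $P(\theta)\omega$ with $P\in\overline{\mathbb Q}[k]$ and $\deg P\le c$. For $|z|<1$, integration over the torus $|x_i|=|z|^{1/d}$ gives
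$$\sum_{k=0}^\infty \frac{P(k)}{m^k}\binom{2k}k^d\in(2\pi i)^{-c}\,\mathbb Q .$$
The substitution $x_i\mapsto1/x_i$ identifies $Y_z$ with $Y_{1/z}$ over $\mathbb Q(\sqrt{-z})$. So the set of Ramanujan pairs is stable under $z\mapsto1/z$.

**Theorem 1.1.** *Let $d\ge5$ be odd and let $z\in\mathbb Q\setminus\{0,1\}$. If $(d,z)$ is a Ramanujan pair, then*
$$d=5\ \text{ and }\ z\in\{-4,\,-1/4,\,-1024,\,-1/1024\},\qquad\text{or}\qquad d=7\ \text{ and }\ z\in\{64,\,1/64\}.$$

*Remark* 1.1. The three pairs with $|z|<1$ are those of (1.1) and (1.2). Outside the six pairs, the theorem shows that $H^{2c}(Y_z)^-$ contains no nonzero algebraic class.

The theorem concerns Tate classes, not numerical identities. Grothendieck's period conjecture implies that every evaluation $\sum_kP(k)\binom{2k}k^d/m^k=\alpha/\pi^c$, with $|z|<1$, $P\in\overline{\mathbb Q}[k]$ and $\alpha\in\overline{\mathbb Q}^\times$, comes from a Ramanujan pair. We do not prove that assertion. Nor do we construct Tate classes for the six pairs; see [DPVZ] for evidence when $d=5$.

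Let $L$ be the completion of the maximal unramified extension of $\mathbb Q_2$. The first step towards Theorem 1.1 is the following result.

**Theorem 1.2.** *Let $d\ge5$ be odd, and let $(d,z)$ be a Ramanujan pair with $z\in\mathbb Q\setminus\{0,1\}$ and $\operatorname{ord}_2z\ge0$.*

(i) *We have $z=\pm2^a$ with $0<a\le2d$. If $a=2d$, then $(d,z)=(5,-1024)$.*

(ii) *If $a<2d$, then for some $d$-th root $w$ of $z$, either $1-w$ or $w-1$ is a square in $L(w)$.*

*Remark* 1.2. For $(d,z)=(3,4),(5,-4),(7,64)$ the square root in (ii) is visible globally. With $\alpha=2^{1/d}$ we have, respectively,
$$3(\alpha^2-1)=(\alpha^2-\alpha+1)^2,\qquad 5(1+\alpha^2)=(\alpha^4+\alpha^3+\alpha-1)^2,$$
$$7(\alpha^6-1)=(\alpha^6-\alpha^5-\alpha^3-2\alpha+1)^2.$$
These denestings are known, and the second is Ramanujan's evaluation of $\sqrt{1+\sqrt[5]4}$. We have not seen them connected with Ramanujan-type series before.

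Our method is to restrict a Tate class to small $2$-adic neighbourhoods of the critical points $x_1=\cdots=x_d=w$ of $y$. For Fermat curves, the use of such neighbourhoods goes back to Coleman and McCallum [CM].

Section 2 contains the lemmas. Theorem 1.2 is proved in Section 3 and Theorem 1.1 in Section 4. Section 5 states two conjectures.

## 2. Some lemmas

Let $O$ be the ring of integers of $L$. From now on $|\cdot|$ is the $2$-adic absolute value, with $|2|=1/2$. The first lemma collects standard facts.

**Lemma 2.1.** (i) *The spaces $V_\ell(z)$ form a geometrically irreducible local system of rank $d$ and weight $2c$ on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\mathbb Z[1/2\ell]$. Its monodromy at $0$ is a single unipotent Jordan block. Forgetting supports identifies $V_\ell(z)$ with $H^{2c}(Y_z)^-$, so the cup product on it is symmetric and nondegenerate.*

(ii) *We have $\theta^d\omega=z(\theta+\frac12)^d\omega$. For $z\ne0,1$ and $0\le n\le2c$, the classes $\omega,\dots,\theta^n\omega$ form a basis of $F^{2c-n}H^{2c}_{\rm dR}(Y_z)^-$.*

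(iii) *The Tate classes span at most a line, and they are not isotropic.*

*Proof.* We may compute on $\prod(1-t_i^2)=z$, where $x_i=1-t_i^2$ and $y=\prod t_i$, taking the part on which each sign change acts by $-1$. Resolve this pencil on $(\mathbb P^1)^d$ toroidally. Over $\mathbb Z[1/2]$, the logarithmic form $dz/z=\sum d\log(1-t_i^2)$ vanishes only at the origin, which lies over $z=1$. Hence the family has a relative normal crossings compactification away from $z=0,1,\infty$. Our local system is the $d$-fold multiplicative convolution of the Kummer sheaf of $\sqrt{1-x}$, so (i) follows from [K, §8.4].

The form $\omega$ is a constant times the quotient of $\bigwedge dt_i/(1-t_i^2)$ by $dz/z$. It is therefore logarithmic and lies in $F^{2c}$. Its period $\sum_k\binom{2k}k^d(z/4^d)^k$ satisfies the stated equation. By irreducibility so does $\omega$, and $\omega,\dots,\theta^{2c}\omega$ form a basis at each nonsingular point. The Jordan block in (i) forces all $d$ Hodge numbers to be $1$. Now (ii) follows from Griffiths transversality.

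The Hodge–Tate weight $0$ occurs once in $V_\ell(z)(c)$, so the Tate classes span at most a line. If that line were isotropic, the weight $0$ would occur both in it and in the quotient by its orthogonal complement. ∎

For a smooth affine $\mathbb Z_2$-scheme $Z$, let $Z^\dagger$ be its dagger affinoid generic fibre over $\mathbb C_2$. Let $H_{\rm rig}(Z)$ be the Monsky–Washnitzer cohomology of $Z_{\mathbb F_2}$, with Frobenius $\varphi$.

**Lemma 2.2.** *Suppose that $z\in\mathbb Q$ and that $V_2(z)$ has a Tate class. Then there are $\Delta\in\mathbb Q^\times$ and a nonzero $P\in\mathbb Q_2[k]$ of degree at most $c$ such that $\eta=\sqrt\Delta\,P(\theta)\omega$ has the following property. For every such $Z$ and every morphism of dagger spaces $j:Z^\dagger\to Y_z$ over $\mathbb C_2$,*
$$j^*\eta\in H^{2c}_{\rm rig}(Z)\otimes L\qquad\text{and}\qquad\varphi(j^*\eta)=2^cj^*\eta .$$

*Proof.* We use the following theorem [CN1, CN2]. Smooth dagger varieties over $\mathbb C_2$ have a Hyodo–Kato cohomology over $L$, with a semilinear Frobenius and an isomorphism to de Rham cohomology after extension to $\mathbb C_2$. All these structures are functorial. For $Z^\dagger$ this cohomology is $H_{\rm rig}(Z)\otimes L$. For a smooth projective variety over $\mathbb Q_2$ it is $D_{\rm pst}$ of the $2$-adic étale cohomology, extended to $L$.

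By Lemma 2.1(iii), Galois acts on the Tate class through a character of finite order with values in $\mathbb Q_2^\times$. So it acts through the character of some $\mathbb Q(\sqrt\Delta)$. Push the class forward to a smooth projective compactification of $Y_z$. There it defines an element of $D_{\rm pst}$ lying in $F^c$, on which $\varphi=2^c$. The restriction $\eta$ of this element to $Y_z$ is nonzero and has the stated form, by Lemma 2.1(i),(ii). Functoriality gives the rest. ∎

From now on we write
$$z=w^d,\qquad v=\sqrt{1-w},\qquad u=\frac2w,\qquad \kappa=\frac w{1-w},\qquad D=w\frac d{dw}=d\cdot\theta,$$
and we put $\mathcal W=\{w:\ 1/4<|w|\le1,\ |1-w|=1\}$.

**Lemma 2.3.** *There is a nonzero solution $f$ of $\theta^df=z(\theta+\frac12)^df$ such that $vf$ is analytic on $\mathcal W$ and defined over $L$, and such that the following hold.*

(i) *In the situation of Lemma 2.2, we have $\sqrt\Delta\,(P(\theta)f)(w)\in L$ for every $w\in\mathcal W$ with $w^d=z$. In particular, $\Delta(1-w)$ is a square in $L(w)$ whenever $(P(\theta)f)(w)\ne0$.*

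(ii) *If $2^{-d}<|z|\le1$ and $P\neq0$ has degree at most $c$, then $P(\theta)f$ vanishes at no more than $c$ of the roots $w\in\mathcal W$ of $w^d=z$.*

*Proof.* Put $x_i=w(1+\varepsilon_i)$, and let $e_n$ be the elementary symmetric functions of the $\varepsilon_i$. The first equation of $Y_z$ becomes $e_1+\dots+e_d=0$. The second then becomes
$$y^2=v^{2d}\prod_i(1-\kappa\varepsilon_i)=v^{2d}\bigl(1+\kappa(1+\kappa)Q\bigr),\qquad Q=\sum_{n=2}^d\frac{1-(-\kappa)^{n-1}}{1+\kappa}\,e_n .$$
The quadratic part of $Q$ is $e_2$ on the hyperplane $e_1=0$. Its Hessian has determinant $d$, a $2$-adic unit, so this quadratic form splits over $O$. For the same reason the higher terms can be removed one degree at a time. Thus there are formal coordinates $\xi_1,\xi_1',\dots,\xi_c,\xi_c'$, with coefficients in $O[\kappa]$ and linear part independent of $\kappa$, in which
$$Q=\sum_i\xi_i\xi_i',\qquad y\,\omega=\Bigl(\sum_{\alpha,\alpha'}J_{\alpha,\alpha'}\,\xi^\alpha\xi'^{\alpha'}\Bigr)d\xi\,d\xi' .$$
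Here $J_{\alpha,\alpha'}\in O[\kappa]$ and $J_{0,0}\in O^\times$.

Let $Z$ be the smooth $\mathbb Z_2$-scheme $\tau^2+\tau=\sum_{i=1}^cX_iX_i'$, with $1+2\tau$ inverted. For $w\in\mathcal W$ choose $\rho$ with
$$\rho^2=\frac4{\kappa(1+\kappa)}=2u(1-w)^2.$$
Then $|\rho|<1$. So $\xi=\rho X$, $\xi'=\rho X'$, $y=v^d(1+2\tau)$ defines a morphism $j_w:Z^\dagger\to Y_z$.

On anti-invariant top forms on $Z^\dagger$ define
$$\lambda\Bigl(\frac{X^\alpha X'^{\alpha'}\,dX\,dX'}{1+2\tau}\Bigr)=\delta_{\alpha,\alpha'}\,\alpha!\,\mu_{\alpha_1+\dots+\alpha_c},\qquad \mu_n=\frac{(-2)^{-n}}{d(d+2)\cdots(d+2n-2)} .$$
These values grow only polynomially, so $\lambda$ converges on overconvergent forms.

We claim that $\lambda$ kills exact forms. Its value on $\partial_{X_i}\bigl(X^\alpha X'^{\alpha'}(1+2\tau)\bigr)\,dX\,dX'$ is zero unless $X^\alpha=X_iX^{\alpha'}$. In that case, with $n=\sum\alpha_j'$, the value is
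$$\alpha!\,\bigl(\mu_n+4(n+c)\mu_{n+1}+2\mu_{n+1}\bigr)=0.$$
So $\lambda$ is a $\mathbb Q_2$-valued functional on $H^{2c}_{\rm rig}(Z)^-$.

Now put
$$f(w)=\lambda(j_w^*\omega)=\frac{(4/\kappa)^c}{v}\sum_{n\ge0}\frac{\bigl(-u(1-w)^2\bigr)^n}{d(d+2)\cdots(d+2n-2)}\sum_{\alpha_1+\dots+\alpha_c=n}\alpha!\,J_{\alpha,\alpha}.\tag{2.1}$$
The series converges on $\mathcal W$. Locally, $j_w$ depends analytically on $w$ and has constant source. Hence $\lambda(j_w^*\theta^n\omega)=\theta^nf$ for all $n$. This gives the differential equation, and with Lemma 2.2 it gives the first assertion of (i). The second assertion follows because $(P(\theta)f)(w)\in vL(w)$.

For (ii), note that $Dv^{-1}=(\kappa/2)v^{-1}$ and $2/\kappa=u(1-w)$. By (2.1) and induction,
$$D^nf=2^cJ_{0,0}\,(\kappa/2)^{n-c}\,v^{-1}(1+uG_n),$$
where $G_n$ is a power series in $u$ over $O[w,(1-w)^{-1}]$. In (ii) we have $|u|<1$. Since $d$ is odd, the values of $\kappa$ at distinct roots in $\mathcal W$, and their differences, all have absolute value $|w|$. So for any $c+1$ of these roots, the rescaled matrix $(D^nf(w))_{0\le n\le c}$ reduces to an invertible Vandermonde matrix. ∎

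**Lemma 2.4.** *Let $1/4<|w|<1$. The functions $f(\zeta w)$ with $\zeta^d=1$ form a basis of local solutions of the differential equation, and*
$$\sum_{w^d=z}(\theta^nf)(w)\,(\theta^{n'}f)(w)=0\qquad(n+n'<2c).\tag{2.2}$$
*If $g$ is a solution and $vg$ is analytic on a subannulus, then $g$ is a constant multiple of $f$.*

*Proof.* Let $\mathcal K$ be the fraction field of the ring of analytic functions on an open subannulus. Let $\zeta\ne\zeta'$ be $d$-th roots of unity. We claim that $(1-\zeta w)(1-\zeta'w)$ is not a square in $\mathcal K$. Otherwise
$$h^2+2h=-(\zeta+\zeta')w+\zeta\zeta'w^2$$
for some analytic $h$. In each Gauss norm the right side exceeds $1/4$, so $h^2$ dominates the left side. But the dominant term on the right has odd degree, a contradiction.

Hence the functions $\sqrt{1-\zeta w}$ are linearly independent over $\mathcal K$. This proves the first and last assertions.

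The cup product is horizontal. So
$$\langle\theta^n\omega,\theta^{n'}\omega\rangle=\sum_{\zeta,\zeta'}C_{\zeta,\zeta'}\,(\theta^nf)(\zeta w)\,(\theta^{n'}f)(\zeta'w)$$
with constants $C_{\zeta,\zeta'}$, not all zero. The left side is rational in $z$. Solving these linear equations shows that $C_{\zeta,\zeta'}\in\sqrt{(1-\zeta w)(1-\zeta'w)}\,\mathcal K$, so $C_{\zeta,\zeta'}=0$ for $\zeta\ne\zeta'$. Invariance under $w\mapsto\zeta w$ shows that the $C_{\zeta,\zeta}$ are all equal. By Lemma 2.1(ii), the left side vanishes for $n+n'<2c$. ∎

Define $H_j\in u\mathbb Z_2[[u]]$ by
$$H_1+u(u-2)H_1'=-u,\qquad H_{j+1}+u(u-2)H_{j+1}'=(2-u)H_j .$$
The operator on the left sends $u^n$ to $(1-2n)u^n+nu^{n+1}$. Solving coefficient by coefficient gives, modulo $4u\mathbb Z_2[[u]]$,
$$\begin{aligned}H_1&\equiv u-u^2+2u^3+2u^4,\\ H_2&\equiv2u-u^2+u^3-u^4+2u^5+2u^6,\\ H_3&\equiv u^3+2u^4-u^5-u^6.\end{aligned}\tag{2.3}$$
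Let $R=O[[w,u]]/(wu-2)$ be the ring of analytic functions bounded by $1$ on $1/2<|w|<1$. The next lemma shows that the derivatives of $f$ of order close to $c$ hardly depend on $d$.

**Lemma 2.5.** *There is a constant $C\ne0$ such that*
$$C\,D^{c-j}f\in vH_j+2u^jv^{-1}R\qquad(1\le j\le c).$$
*If $d\equiv7\pmod8$, the factor $2$ may be replaced by $4$.*

*Proof.* Put $M=v^{-1}R$. We have
$$D(G/v)=\frac{G+u(1-w)DG}{u(1-w)\,v}.$$
So $D$ maps $u^{n+1}M$ bijectively onto $u^nM$, and $2D$ maps $w^nM$ into $w^{n+1}M$. Thus $\mathbb Z_2[[1/s]]$ and $\mathbb Z_2[[2s]]$ act on $M$ through $s=D$. The equations defining $H_j$ say exactly that $D^{-j}v^{-1}=vH_j$.

From $Dv^{-1}=w(D+\frac12)v^{-1}$ we get
$$v^{-1}=w^d\prod_{i=0}^{d-1}\frac{D+i+1/2}{D+i+1}\,v^{-1}.$$
It follows that $g=D^{-c}\sigma_1(D)\sigma_2(D)v^{-1}$ satisfies our differential equation $D^dg=w^d(D+d/2)^dg$, provided that
$$\frac{\sigma_1(s+d)}{\sigma_1(s)}=\frac{(s+1)\cdots(s+d-1)}{s^c(s+d)^c},\qquad \frac{\sigma_2(s+d)}{\sigma_2(s)}=\prod_{i=1}^c\Bigl(1-\frac{i^2}{(s+d/2)^2}\Bigr)^{-1}.\tag{2.4}$$

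Stirling's expansion of $\Gamma(s)/(\Gamma(s/d)^dd^ss^c)$ solves the first equation:
$$\sigma_1(s)=\exp\sum_{n\ge1}\frac{B_{2n}(1-d^{2n})}{2n(2n-1)}\,s^{1-2n},$$
where the $B_n$ are the Bernoulli numbers. By the von Staudt–Clausen theorem, every coefficient in the exponent has $2$-adic order $\operatorname{ord}_2(d^2-1)-2$. So $\sigma_1\equiv1\pmod2$, and $\sigma_1\equiv1\pmod4$ when $d\equiv7\pmod 8$.

For the second equation put $\xi=s/d+1/2$, so that $1/\xi\in2\mathbb Z_2[[2s]]$. Set
$$\Psi(\xi)=\sum_{i=1}^c\sum_{n\ge1}\frac{(i/d)^{2n}\xi^{1-2n}}{n(2n-1)},\qquad \Phi=-\sum_{n\ge0}\frac{B_n}{n!}\Psi^{(n)}(\xi).$$
The terms of $\Psi$ with $n\ge2$ are divisible by $4$. Hence $\Psi\in2\mathbb Z_2[[2s]]$. If $d\equiv7\pmod 8$, then $\sum_{i\le c}i^2$ is even and $\Psi\in4\mathbb Z_2[[2s]]$. The same statements hold for $\Phi$, because $2^nB_n\in\mathbb Z_2$.

By the Euler–Maclaurin formula, $\Phi(\xi+1)-\Phi(\xi)=-\Psi'(\xi)$. This is the logarithm of the second product in (2.4). So we may take $\sigma_2=\exp(\Phi-\Phi|_{s=0})$, which satisfies the same congruences as $\sigma_1$.

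By Lemma 2.4 we have $g=Cf$. Applying $D^{c-j}$ proves the lemma. ∎

**Lemma 2.6.** *Let $e$ be odd, $0<b<2e$, $\gcd(b,e)=1$ and $\varpi^e=2$. Let $w=\pm\zeta\varpi^b$, where $\zeta$ is a root of unity of odd order. Suppose that $1-w$ or $w-1$ is a square in $L(\varpi)$. Then one of the following holds, with $r\ge1$:*

(A) $w=\pm2$;

(B) $e=2^{r+1}-1$ *and* $w^e=2^{e-1}$;

(C) $e=3\cdot2^r-1$ *and* $w^e=-2^{2^{r+1}-2}$.

*In cases* (B) *and* (C) *it is $1-w$ that is a square.*

*Proof.* Normalize the valuation by $\operatorname{ord}\varpi=1$. An element $1+x$ is not a square if $\operatorname{ord}x$ is positive, odd and less than $2e$.

Suppose first that $b$ is odd. Then $1-w$ is not a square. Also $w-1=1+(w-2)$ is not a square unless $b=e=1$ and $\zeta=1$. This is case (A).

Now let $b=2h$. Write $w=(2\beta-1)q^2$, where $\beta\in\{0,1\}$, $q=\zeta_1\varpi^h$, and $\zeta_1$ has odd order. Then
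$$1-w=(1+q)^2(1-4T),\qquad T=\frac{q+\beta q^2}{2(1+q)^2}.\tag{2.5}$$
Since $\operatorname{ord}(4T)>e$, the element $4T-1$ is not a square. So $1-4T=(1+2\tau)^2$, that is, $\tau^2+\tau=-T$ with $\operatorname{ord}\tau>-e/2$.

Modulo integral elements, this equation can be read in $\overline{\mathbb F}_2((\varpi))$. The polar part of $T$ is $\sum\zeta_1^n\varpi^{hn-e}$. Here $n$ runs over the positive integers below $e/h$ if $\beta=1$, and over the odd ones among them if $\beta=0$. Let $J$ be the set of the corresponding pole orders $e-hn$; it is nonempty. Since this polar part has the form $\tau^2+\tau$, each element of $J$ has the same odd part as some other element of $J$.

Divide the progression $J$ by the gcd of its elements. Let $\delta$ be the resulting common difference, which is prime to each resulting element. One of the two largest elements, say $j$, is odd, and $2^rj$ is also an element for some $r\ge1$. Then $(2^r-1)j=\delta$, so $j=1$. Thus $J$ is a multiple of $\{1,2^r\}$.

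If $\beta=1$, then $J=\{e-h,e-2h\}$ has gcd $1$. So $h=2^r-1$ and $e=2^{r+1}-1$. If $\beta=0$, then $J=\{e-h,e-3h\}$ has even difference and gcd dividing $2$, so its gcd is $2$. Then $h=2^r-1$ and $e=3\cdot2^r-1$. In both cases the sum of the two polar terms has the form $\tau^2+\tau$ only if $\zeta_1=\zeta_1^{e+1}$. This gives (B) and (C). ∎

## 3. Proof of Theorem 1.2

**(a) The possible values of $z$.** The vector fixed by a unipotent orthogonal transformation with a single Jordan block is isotropic. By Lemma 2.1(iii), no Galois element can therefore act on $V_\ell(z)$ as such a block.

Suppose that $\operatorname{ord}_pz>0$ for an odd prime $p$. By Lemma 2.1(i) and Abhyankar's lemma, inertia at $p$ acts on $V_2(z)$ through an open subgroup of the local monodromy at $0$ (cf. [RV]). This is impossible. Applying the same argument to $1/z$, we get $z=\pm2^a$.

Put $t=z/4^d$, $x_i=4s_i$ and $y=1+2\tau$. For $t$ a $2$-adic unit, $Y_z$ has the smooth model
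$$Z_t:\qquad s_1\cdots s_d=t,\qquad \tau^2+\tau=\tfrac14\Bigl(\prod_i(1-4s_i)-1\Bigr),\qquad 1+2\tau\ \text{invertible}.$$
Its special fibre is the Kloosterman cover $\tau^2+\tau=\sum s_i$. By [D, Théorème 7.4], the anti-invariant middle cohomology of this cover has dimension $d$, and forgetting supports is an isomorphism on it.

Apply this over the discrete valuation ring $\mathbb Z_2[t]_{(2)}$, with $t$ a variable and $\ell=3$. By specialization, the isomorphism just mentioned factors through $V_3$, which also has dimension $d$. Hence $V_3$ is unramified along the divisor $2=0$.

By purity of the branch locus, $V_3$ extends over the complement of $t=0$ near the point $(2,t)$. If $a>2d$, Abhyankar's lemma again produces a single Jordan block, now in the inertia group at $2$. Therefore $a\le2d$.

**(b) The case $a=0$.** Here $z=-1$. The roots lying in $\mathcal W$ are $w=-\zeta^2$ with $\zeta^d=1$ and $\zeta\ne1$. For these,
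$$1-w=(1+\zeta)^2\Bigl(1-\frac{2\zeta}{(1+\zeta)^2}\Bigr).$$
Modulo squares of $L$, the number $\Delta$ is one of $\pm1,\pm2$. So $\Delta(1-w)$ can be a square only if $\zeta/(1+\zeta)^2\equiv1\pmod2$, that is, only if $\zeta^3=1$.

By Lemma 2.3(i), $P(\theta)f$ vanishes at $d-1$ roots if $3\nmid d$, and at $d-3$ or more roots otherwise. As $d\ge5$, this contradicts Lemma 2.3(ii).

**(c) The case $a=2d$.** Now $t=\pm1$. We compute Frobenius on $\mathcal H=H^{2c}_{\rm rig}(Z_t)^-$ by Dwork's method. Put
$$F=\frac1y=\sum_{n_1,\dots,n_d}\prod_i\binom{2n_i}{n_i}s_i^{n_i},\qquad \Omega=y\,\omega,\qquad D_i=s_i\frac{\partial}{\partial s_i}.$$

Let $\Lambda$ be the completion of $\mathbb Z_2[k]$ at the ideal $(2,k(k-1))$. Its elements are the functions on $\mathbb Z_2$ given by integral power series in $k$ on $2\mathbb Z_2$, and in $k-1$ on $1+2\mathbb Z_2$.

Consider products of $F$ with power series that converge on a polydisc of radius slightly larger than $1$. On these, $D_i$ has norm at most $1$ and $D_i(D_i-1)$ has norm less than $1$. So $g(D_i)$ is defined for $g\in\Lambda$, and it multiplies Taylor coefficients by $g(n_i)$.

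The operators $D_i-D_j$ produce exact forms on $Z_t$. Hence the class of $\bigl(g_1(D_1)\cdots g_d(D_d)F\bigr)\Omega$ in $\mathcal H$ depends only on $g=g_1\cdots g_d$. Call this class $[g]$. In particular, $[P]$ is the restriction of $P(\theta)\omega$.

Write $g=g^\circ+k^dg^*$, where $g^\circ$ is the Taylor polynomial of $g$ at $0$ of degree less than $d$, and $g^*\in\Lambda$. The equations $D_iF=s_i(4D_i+2)F$ give
$$[g]=[g^\circ]+2^dt\,\bigl[(2k+1)^dg^*(k+1)\bigr].\tag{3.1}$$
Iterating, we get $[g]=[\hat g]$, where $\hat g\in\mathbb Z_2[k]$ has degree less than $d$ and $\hat g\equiv g^\circ\pmod{2^d}$.

We have $s_i^nF=\prod_{j<n}\frac{D_i-j}{4D_i-4j-2}\,F$, so the classes $[g]$ span $\mathcal H$. The $p$-adic Kloosterman cohomology $\mathcal H$ has dimension $d$ [AS, XZ]. Therefore $[1],[k],\dots,[k^{d-1}]$ is a basis.

Next, we have
$$\binom{4k}{2k}\Big/\binom{2k}k=(-1)^k\gamma(k),\qquad \gamma(k)=\prod_{i<k}\Bigl(1-\frac{4k}{2i+1}\Bigr)=\exp\Bigl(-\sum_{n\ge1}\frac{(4k)^n}nS_n(k)\Bigr),$$
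where $S_n(k)=\sum_{0\le i<k}(2i+1)^{-n}$. The polynomials $2^j\sum_{i<k}i^j$ lie in $\mathbb Z_2[k]$, tend to $0$, and are divisible by $2$ for $j\ge2$. It follows that $S_n\in k\mathbb Z_2\langle k\rangle$ and $S_1\equiv k^2\pmod2$. Moreover $S_1(-k)=S_1(k)$, since both sides satisfy the same difference equation. Hence
$$\gamma\in1+4k^3+8k^3\mathbb Z_2\langle k\rangle.\tag{3.2}$$

The Frobenius lift $s_i\mapsto ts_i^2$ extends to the étale double cover $Z_t$. Its trace $\psi$ satisfies $\psi\varphi=2^{2c}$ on $\mathcal H$. On Taylor series, $\psi$ retains the monomials whose exponents are all even or all odd. Consequently $\psi[P]=\pm[g]$, where
$$g(k)=(-t)^k\gamma(k)^d\Bigl(P(2k)+2^dt\Bigl(\frac{4k+1}{2k+1}\Bigr)^dP(2k+1)\Bigr).$$
Lemma 2.2 gives $\varphi[P]=\pm2^c[P]$. Hence
$$\hat g=\pm2^cP.\tag{3.3}$$

Scale $P=\sum_{n\le c}P_nk^n$ to be primitive in $\mathbb Z_2[k]$. Then (3.3) implies
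$$\gamma(k)^dP(2k)\equiv\pm2^cP(k)\pmod{(2^d,k^d)}.$$
By induction on $n$, we get $2^nP_n\equiv0\pmod{2^d}$ for $n<c$. So $P_c$ is a unit, and we may take $P_c=1$. If $c\ge3$, then $c+3<d$, and the coefficient of $k^{c+3}$ gives $2^d\mid2^{c+2}$ by (3.2). This is false, so $d=5$.

It remains to exclude $t=1$. Assume $t=1$ and write $g=(-1)^kG$, where
$$G=\sum_n G_nk^n=\gamma(k)^5\bigl(P(2k)+32B(2k)\bigr),\qquad B\in\mathbb Z_2[[X]].$$
Since $32\mid P_0$ and $16\mid P_1$, we have $G\equiv4k^2\pmod{16}$. So, modulo $16$, the function $g^*$ is $0$ on $2\mathbb Z_2$ and $8k^{-3}$ on $1+2\mathbb Z_2$. By (3.1) and (3.3),
$$\pm4P\equiv G+2^8(1+k)^{-3}\pmod{(2^9,k^5)}.$$

The constant term gives $2^7\mid G_0$. Since $G_1\equiv2P_1\pmod{64}$, the linear term gives $32\mid P_1$, and then $2^7\mid G_1$. Now (3.2) shows that $2^9\mid G_4$. The coefficient of $k^4$ then reads $0\equiv15\cdot2^8\pmod{2^9}$, which is false. So $t=-1$ and $z=-1024$. This proves (i).

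**(d) The case $0<a<2d$.** All the roots $w$ now satisfy $1/4<|w|<1$. By Lemma 2.4, $P(\theta)f$ cannot vanish at all of them. By Lemma 2.3(i), $\Delta(1-w)$ is a square in $L(w)$ for some root $w$. Since $[L(w):L]$ is odd, $\operatorname{ord}_2\Delta$ is even. So one of $\pm\Delta$ is a square in $L$, and (ii) follows. ∎

## 4. Proof of Theorem 1.1

By the symmetry $z\mapsto1/z$ and Theorem 1.2, we may assume that $z=\pm2^a$ with $0<a<2d$. We must show that $(d,z)$ is $(5,-4)$ or $(7,64)$.

Write $a/d=b/e$ in lowest terms, and let $\varpi^e=2$. Then $L(w)=L(\varpi)$ for each root $w$ of $w^d=z$. Call a root *active* if $(P(\theta)f)(w)\ne0$. As in Section 3(d), active roots exist, and each of them falls under one of the cases of Lemma 2.6.

**(a) Case (A).** There is exactly one active root, namely $w=\pm2$. By (2.2), $(\theta^{c-2}f)(w)=0$.

On the other hand, Lemma 2.5 and (2.3) give
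$$Cv\,D^{c-2}f\equiv(1-w)H_2\equiv u^2+u^3+u^4\pmod{2R}.$$
The left side is analytic for $1/4<|w|<1$, so the congruence persists on the circle $|w|=1/2$. At $u=\pm1$ the right side is odd. This is a contradiction.

**(b) A trace condition.** In cases (B) and (C) we have $b<e$, and there are at most $e$ active roots. By Lemma 2.3(ii) there are at least $c+1$. Since $e\mid d$, it follows that $e=d$.

Thus all the roots are conjugate over $L$. Moreover $v\in L(\varpi)$ and $\sqrt\Delta\in L$. Choose the values of $v$ at the different roots to be conjugate. By Lemma 2.3(i), $P(\theta)f$ then has the same nonzero value at every root.

If $d\ge7$, we may take $n=c-3$ in (2.2). We obtain
$$\operatorname{Tr}\bigl((D^{c-3}f)(w)\bigr)=0,\tag{4.1}$$
where $\operatorname{Tr}$ is the trace from $L(\varpi)$ to $L$. Note that $\operatorname{Tr}\varpi^n=0$ unless $d\mid n$. In particular, an element of absolute value less than $1/4$ has trace divisible by $8$.

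**(c) Case (C).** If $r=1$, then $(d,z)=(5,-4)$. Let $r\ge2$ and $h=2^r-1$, so that $d=3h+2$. We may take $w=-\varpi^{2h}$, and then $u=-\varpi^{h+2}$.

In (2.5) we have $q=\varpi^h$, and the polar part of $T$ is $\varpi^{-2^{r+1}}+\varpi^{-2}$. So the polar part of $\tau$ is $\sum_{i=1}^r\varpi^{-2^i}$, and
$$v=(1+q)(1+2\tau)\equiv1+\varpi^h+\sum_{i=0}^r\varpi^{d-2^i}\pmod2.\tag{4.2}$$
The exponents in (4.2) are distinct.

We have $u^3=-\varpi^{d+4}$, so $2u^3$, $4u$ and $u^6$ all have absolute value less than $1/4$. By Lemma 2.5 and (2.3), the equation (4.1) gives
$$\operatorname{Tr}\bigl(v(u^3-u^5)\bigr)\equiv0\pmod8 .$$

The exponent $d-4$ occurs in (4.2), so $\operatorname{Tr}(vu^3)\equiv4\pmod 8$. Next, $u^5=-\varpi^{2d-(h-6)}$. The number $h-6$ is odd and less than $h$, so it does not occur as an exponent in (4.2). Hence $\operatorname{Tr}(vu^5)\equiv0\pmod8$. This is a contradiction.

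**(d) Case (B).** Here $r\ge2$, since $d\ge5$. If $r=2$, then $(d,z)=(7,64)$. Let $r\ge3$. We may take $w=2/\varpi$, so that $u=\varpi$. Since $d\equiv7\pmod8$, Lemma 2.5, (2.3) and (4.1) give
$$\operatorname{Tr}\bigl(v(\varpi^3+2\varpi^4-\varpi^5-\varpi^6)\bigr)\equiv0\pmod8.\tag{4.3}$$

We need $v$ modulo $4$. Put $x=1/\varpi$ and $A=\sum_{i=0}^rx^{2^i}$. Let $S$ be the set of integers $0<n<d$ having one or two binary digits equal to $1$. Write
$$\langle n\rangle=2x^n=\varpi^{d-n},\qquad v=1+2(A+E).$$
Since $x^{2^{r+1}}=x/2$, the equation $v^2=1-2x$ becomes
$$E^2+(1+2A)E+\sum_{n\in S}\langle n\rangle=0.\tag{4.4}$$
By Hensel's lemma, (4.4) has a unique solution in the maximal ideal, and the same is true modulo $2$. This choice of solution only fixes the sign of $v$.

We claim that
$$E\equiv\sum_{n\in S'}\langle n\rangle\pmod2,\qquad S'=S\setminus\{1,\,3,\,2^r+1\}.$$
Modulo $2$, the product $\langle n\rangle\langle n'\rangle$ equals $\langle n+n'-d\rangle$ if $n+n'>d$, and vanishes otherwise. For the proposed $E$ we therefore find
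$$E^2\equiv\langle1\rangle+\sum_{i=2}^r\langle2^i+1\rangle,\qquad 2AE\equiv\sum_{i=1}^{r-1}\langle2^i+1\rangle\pmod 2.$$
In the second congruence, the products $\langle2^r\rangle^2$ and $\langle2^{r-1}\rangle\langle3\cdot2^{r-1}\rangle$ have cancelled. The two right sides add up to $\langle1\rangle+\langle3\rangle+\langle2^r+1\rangle$ modulo $2$. So (4.4) holds modulo $2$, which proves the claim.

Thus
$$v\equiv1+2\sum_{i=0}^rx^{2^i}+4\sum_{n\in S'}x^n\pmod4.$$
For $r\ge3$ the set $S'$ contains $4$, $5$ and $6$, but not $3$. So the trace in (4.3) is congruent to
$$d\,\bigl(2\cdot2+4(2-1-1)\bigr)\equiv4\pmod8.$$
This contradicts (4.3), and Theorem 1.1 is proved. ∎

*Remark* 4.1. For $r=2$ the element $2^r+1$ removed from $S$ is $5$. The last expression then becomes $d\,(4+4(2-1))\equiv0\pmod8$. This coincidence is what allows Gourevich's case to survive.

## 5. Two open conjectures

Our proof uses the bad prime $2$, so it does not apply directly to congruences known only for large primes. We expect them to obey the same classification.

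**Conjecture 5.1.** *Let $d=2c+1\ge5$, $m\in\mathbb Q\setminus\{0,4^d\}$ and $\Delta\in\mathbb Z\setminus\{0\}$. Let $P\in\mathbb Z[k]$ be nonzero of degree at most $c$. If*
$$\sum_{k=0}^{p-1}\frac{P(k)}{m^k}\binom{2k}k^d\equiv P(0)\Bigl(\frac\Delta p\Bigr)p^c\pmod{p^d}$$
*for all large primes $p$, then $(d,4^d/m)$ is one of the six pairs in Theorem 1.1.*

The rationality of $z$ was used to control its ramification at $2$ and to reduce to powers of $2$. We expect the bound on $d$ to hold without it.

**Conjecture 5.2.** *If $d\ge9$ is odd and $z\ne0,1$ is algebraic, then $V_\ell(z)$ has no Tate class.*
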